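\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Real}{\textsc{Real}}
\newcommand{\Dom}{\textsc{Dom}}
\newcommand{\comp}{\mathit{comp}}
\newcommand{\sig}[1]{\mathsf{#1}}

\title{Dominant Strategies for Liveness:\\ The Decidability Frontier of Compositional Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributed synthesis constructs one strategy per process from a specification of the whole system. It is undecidable as soon as the architecture has an information fork. For safety specifications, remorsefree dominance removes this obstacle: if all processes have dominant strategies, then composing them solves the synthesis problem in every architecture. For liveness, the composition can fail, and remedies such as delay-dominance are incomplete. In this paper, we determine for every architecture whether dominance makes the synthesis of arbitrary LTL specifications decidable. Given an architecture and the set of processes known to have dominant strategies, we compute in polynomial time a set of processes called the \emph{kernel}. Synthesizing the kernel jointly, and giving all other processes arbitrary dominant strategies, is sound and complete for every specification. This yields a decision procedure whenever the kernel has no information fork. In all remaining cases, we prove that realizability is undecidable. We also characterize the architectures in which one can decide whether some choice of dominant strategies is winning. They form a strictly smaller class. Thus there are architectures in which our algorithm is complete and runs in 2EXPTIME, while no effective strengthening of dominance is both compositional and complete.
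\end{abstract}

\section{Introduction}

Distributed synthesis asks for strategies for the processes of a system that together satisfy a given specification. Each process sees only some of the variables, and this makes the problem undecidable~\cite{PR90}. Finkbeiner and Schewe~\cite{FS05} identified the cause: an architecture is undecidable if, and only if, it has an \emph{information fork}, i.e., two processes each of which can receive information that is hidden from the other. Compositional methods try to avoid this difficulty by treating one process at a time. Since a single process can seldom guarantee the specification, it needs a weaker goal than winning.

\emph{Remorsefree dominance}~\cite{DF11} is such a goal. A dominant strategy satisfies the specification whenever any output sequence would have done so against the same behavior of the rest of the system. Damm and Finkbeiner~\cite{DF14} proved that, for safety specifications, the composition of dominant strategies is dominant. Hence, if every process has a dominant strategy for a safety specification, realizability is decidable in \emph{every} architecture: one computes the strategies separately, composes them, and verifies the result.

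For liveness, dominant strategies may wait for each other forever. \emph{Bounded dominance}~\cite{DF14} prevents this with a numerical bound on the lack of progress. \emph{Delay-dominance}, introduced by Finkbeiner and Passing~\cite{FP22}, compares the progress of strategies in an automaton and is compositional under a condition on that automaton. Both approaches can fail on realizable specifications for which all processes have dominant strategies. This leaves two basic questions open. Does the existence of dominant strategies make distributed synthesis decidable for liveness, as it does for safety? And can some better strengthening of dominance find compatible dominant strategies whenever they exist?

In this paper, we answer both questions for every architecture. For the first, we introduce the \emph{kernel} of an architecture. It consists of the processes that are not known to have a dominant strategy, the best-informed processes of every communication cycle, and, recursively, the processes that can tell a kernel process something it does not know. We (i) show that distributed synthesis reduces to synthesis for the kernel, for arbitrary specifications, and (ii) prove that realizability is undecidable whenever the kernel has an information fork. The undecidability holds already for Boolean combinations of safety properties. If no process is assumed to have a dominant strategy, the kernel is the whole system, and our criterion becomes the one of~\cite{FS05}.

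For the second question, the relevant part of the architecture is the \emph{core}, the set of processes from which a cycle can be reached. Table~\ref{tab} summarizes the results when all processes have dominant strategies. Its last two rows are the main theorems.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Property & Holds if, and only if, & \\
\midrule
All dominant strategies compose & there is no cycle & Cor.~\ref{cor:acyclic}\\
Realizability equals centralized realizability & every cycle has a fully informed process & Cor.~\ref{cor:central}\\
Realizability is decidable & the kernel is fork-free & Thm.~\ref{thm:main}\\
Realizability by dominant strategies is decidable & the core is fork-free & Thm.~\ref{thm:core}\\
\bottomrule
\end{tabular}
\caption{What dominance achieves for $\omega$-regular specifications. For safety specifications, all four properties hold in every architecture~\cite{DF14}.}\label{tab}
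\end{table}

The two main criteria differ already for a server that sees all inputs and talks to two clients with separate inputs. There, our algorithm is complete and runs in 2EXPTIME, but it is undecidable whether there is a solution in which the server's strategy is dominant too. Thus, a complete method for liveness must in general exempt some processes from dominance.

\paragraph*{Related Work.}
\emph{Dominance-based synthesis} was developed in~\cite{DF11,DF14,FP20,FP22}, and good-enough synthesis~\cite{AK20} rests on the same idea. The incremental algorithm of~\cite{FP20} orders components by their dependencies and extends compositionality to specifications whose liveness part is affected by a single component. These works give sufficient conditions for success. To our knowledge, neither of the two decision problems above has been classified before.

\emph{Decidable architectures} have been studied for unrestricted specifications~\cite{PR90,KV01,FS05}, local specifications~\cite{MT01}, external specifications~\cite{GSZ09}, and fragments of LTL~\cite{CHOP13}. Further results cover changing information hierarchies~\cite{BMB18} and two processes with unreliable links~\cite{BBF26}. We use the algorithm of~\cite{FS05} as a black box.

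Several \emph{proof techniques} come from this literature. Exchanging one strategy at a time underlies the safety theorem of~\cite{DF14}. Simulating less informed processes, forwarding private inputs, and encrypting outputs appear in~\cite{FS05}. Domino problems were used for coordination games in~\cite{BK10}. The new difficulty in our lower bounds is that a constraint between two processes that cannot see each other's choices normally prevents both from having a dominant strategy.

\section{Preliminaries}

\paragraph*{Specifications.}
Let $V$ be a finite set of Boolean variables. For $w\in(2^V)^\omega$ and $U\subseteq V$, we write $w\cap U$ for the projection of $w$ to $U$. A specification is a set $\varphi\subseteq(2^V)^\omega$, and $w\models\varphi$ means $w\in\varphi$. In decision problems, $\varphi$ is an LTL formula. Our algorithms also apply to $\omega$-regular specifications. We use standard facts on $\omega$-automata and parity games~\cite{GTW02}, and the fact that first-order sentences over $\omega$-words translate effectively into LTL~\cite{Kamp68,GPSS80}.

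\paragraph*{System Architectures.}
An architecture $A$ consists of variables $V$ and a finite set $P$ of processes. Process $p$ reads $I_p\subseteq V$ and writes $O_p\subseteq V\setminus I_p$. The sets $O_p$ are nonempty and pairwise disjoint. For $Z\subseteq P$, let $O_Z=\bigcup_{p\in Z}O_p$. The variables in $X=V\setminus O_P$ are written by the environment, and an \emph{input} is a word $x\in(2^X)^\omega$. There is an \emph{edge} $q\to p$ if $O_q\cap I_p\neq\emptyset$. A \emph{cycle} is a simple directed cycle, so it has at least two processes.

The architecture $A[Z]$ keeps only the processes in $Z$ and the variables in $X\cup O_Z$. Correspondingly, let $\varphi[Z]=\{w\cap(X\cup O_Z)\mid w\models\varphi\}$.

\paragraph*{Process Strategies.}
A strategy for $p$ is a function $s_p:(2^{I_p})^*\to2^{O_p}$. It is \emph{finite-state} if a finite Moore machine computes it. A word $w$ \emph{follows} $s_p$ if $w_t\cap O_p=s_p(w_0\dots w_{t-1}\cap I_p)$ for all $t$. A \emph{profile} $s$ contains a strategy for every process. Its computation $\comp(s,x)$ is the unique word with input $x$ that follows all of them. The profile is \emph{winning} if all its computations satisfy $\varphi$, and $\varphi$ is \emph{realizable} if there is a winning profile.

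\paragraph*{Information Forks.}
A \emph{route} is a sequence $v_0\dots v_k$ of distinct variables such that $v_0\in X$ and, for $i\geq1$, the variable $v_i$ is written by a process that reads $v_{i-1}$. Let $R(p)$ be the set of routes that contain a variable of $I_p$. We write $q\preceq p$, and say that $p$ is \emph{at least as informed} as $q$, if $R(q)\subseteq R(p)$. A set of processes is \emph{fork-free} if any two of its members are comparable under $\preceq$.

This restates the criterion of~\cite{FS05}. An information fork consists of routes to two processes $p$ and $q$ that are hidden from both, except that the last variable of each is read by its target and not by the other process. Shortest routes in $R(p)\setminus R(q)$ and $R(q)\setminus R(p)$ have exactly this form.

\begin{theorem}[Fork-Free Architectures~\cite{FS05}]\label{thm:fs}
If $P$ is fork-free, then realizability of $\omega$-regular specifications is decidable. For every realizable specification, a finite-state winning profile can be computed.
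\end{theorem}

Every route of $A[Z]$ is a route of $A$, and the same members of $Z$ see it. Hence Theorem~\ref{thm:fs} applies to $A[Z]$ whenever $Z$ is fork-free in $A$.

\section{Dominant Strategies and Cycles}

Dominance compares the outputs of a process with all outputs it could have produced while everything else stays fixed. We state the definition on words. This is equivalent to comparing strategies, since every output sequence is produced by some strategy.

\begin{definition}[Dominant Strategy~\cite{DF11,DF14}]
A strategy $s_p$ is \emph{dominant} for $\varphi$ if, for all words $w,w'$ that differ only on $O_p$ and such that $w$ follows $s_p$, we have that $w'\models\varphi$ implies $w\models\varphi$. A profile $s$ is \emph{globally dominant} if $\comp(s,x)\models\varphi$ whenever some word with input $x$ satisfies~$\varphi$.
\end{definition}

For LTL, one can decide in 2EXPTIME whether a process has a dominant strategy and, if so, compute a finite-state one~\cite{DF14}. If $\varphi$ is realizable, then every globally dominant profile is winning.

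Dominant strategies can complete any partial behavior that has a correct completion, provided that the processes using them form no cycle. The idea is to start from a correct completion and to replace the outputs of these processes in topological order. The proofs of this section and the next are given in Appendix~\ref{app:kernel}.

\begin{lemma}[Completion]\label{lem:completion}
Let $Z\subseteq P$ contain no cycle, and let $s_p$ be dominant for $\varphi$ for all $p\in Z$. If $w$ follows these strategies and agrees outside $O_Z$ with some word that satisfies $\varphi$, then $w\models\varphi$.
\end{lemma}

Conversely, the deadlock example of~\cite{FP22}, in which every process waits for a message before sending its own, can be placed on any cycle.

\begin{corollary}\label{cor:acyclic}
An architecture has no cycle if, and only if, for every specification, every profile of dominant strategies is globally dominant.
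\end{corollary}

A deadlock cannot always be avoided by a better choice of dominant strategies. Consider two processes that read each other's outputs. Each must eventually announce a bit, and their first announcements must agree. This is realizable, and waiting for the other's announcement and then repeating it is dominant. However, no dominant strategy announces a bit before hearing one, because the other process might announce the opposite bit. Hence \emph{every} profile of dominant strategies deadlocks. Some process on the cycle has to take the initiative.

\section{The Kernel of an Architecture}

In this section, we determine which processes have to be synthesized jointly. We fix a set $D\subseteq P$ of processes that are known to have dominant strategies.

Intuitively, the initiative on a cycle belongs to its best-informed members. They may in turn depend on information that other processes choose to send. Dominance gives those processes no reason to send it, since it treats the behavior of the receiver as fixed. They therefore have to be included as well.

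\begin{definition}[Kernel]
A \emph{loop} is a cycle or a single process outside $D$. A member $p$ of a loop $C$ is \emph{maximal} if there is no $c\in C$ with $R(p)\subsetneq R(c)$. It \emph{leads} $C$ if $c\preceq p$ for all $c\in C$. An edge $q\to p$ is \emph{informative} if $q\not\preceq p$. The \emph{kernel} $K(A,D)$ is the least set $K\subseteq P$ such that
\begin{enumerate}[nosep]
\item $K$ contains the maximal members of every loop, and
\item if $p\in K$ and $q\to p$ is informative, then $q\in K$.
\end{enumerate}
\end{definition}

The kernel is computable in polynomial time. Indeed, $q\not\preceq p$ holds exactly if $q$ is reachable from the environment through variables outside $I_p$. Moreover, $p$ is maximal on some cycle exactly if it lies on a cycle after all strictly better informed processes have been deleted.

We give four examples with $D=P$. First, an acyclic architecture has an empty kernel, however many forks it contains. Second, in the \emph{server architecture}, a server reads environment variables $x_1$ and $x_2$, client $i\in\{1,2\}$ reads $x_i$, and the server exchanges messages with both clients. The clients form a fork, but the kernel consists of the server alone. Third, let a sensor read the environment and broadcast to two processes that read each other. The kernel consists of all three and is fork-free. It does not change if we attach any acyclic network downstream, with inputs of its own. Lastly, if two processes read each other and each has a private input, then both are in the kernel, and they form a fork.

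The kernel captures the whole synthesis problem. A kernel process can ignore all processes outside the kernel, because it can recompute whatever they send to it. Once it ignores them, Lemma~\ref{lem:completion} shows that their dominant strategies complete its behavior correctly.

\begin{theorem}[Soundness and Completeness]\label{thm:reduction}
Let $\varphi$ be any specification for which all processes in $D$ have dominant strategies, and let $K=K(A,D)$. Then $\varphi$ is realizable in $A$ if, and only if, $\varphi[K]$ is realizable in $A[K]$. Moreover, every winning profile for $\varphi[K]$ in $A[K]$, together with arbitrary dominant strategies for $P\setminus K$, is winning for $\varphi$.
\end{theorem}

\section{Compositional Synthesis with the Kernel}

Theorem~\ref{thm:reduction} gives a compositional algorithm with four steps. First, search for a dominant strategy for each process separately, and let $D$ be the set of processes for which one is found. Second, compute $K=K(A,D)$. Third, if $K$ is fork-free, apply Theorem~\ref{thm:fs} to $A[K]$ and the $\omega$-regular specification $\varphi[K]$. Lastly, report that $\varphi$ is unrealizable if this fails, and otherwise add the dominant strategies of the remaining processes.

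We now show that no algorithm covers a further pair $(A,D)$. Let $\Real(A,D)$ be the following problem: given an LTL formula for which all processes in $D$ have dominant strategies, is it realizable in $A$?

The lower bound lets two incomparably informed processes name tiles for neighboring cells of a grid. A process that \emph{must} name a tile has no dominant strategy, since its tile may not match the other one. We therefore allow it to abstain, which cancels the test and is dominant. However, a process that abstains loses the right to speak later. The environment may then demand that the members of a loop announce a value which they can learn only if this process speaks. Waiting and repeating remains dominant for them, but none of them can safely begin. Thus dominant strategies exist, while no winning profile ever abstains. Leaders of loops are treated differently: their tile is the value on which the loop agrees. The formal proof is given in Appendix~\ref{app:real}.

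\begin{theorem}[Decidability Frontier]\label{thm:main}
For every architecture $A$ and every $D\subseteq P$, the problem $\Real(A,D)$ is decidable if, and only if, $K(A,D)$ is fork-free. In the decidable case, a finite-state winning profile can be computed for every realizable instance. Undecidability holds both for arbitrary and for finite-state strategies, and already for formulas that define Boolean combinations of safety properties.
\end{theorem}

The third step of the algorithm inherits the non-elementary worst-case cost of~\cite{FS05}, but only for the kernel. In an important case, the safety theorem extends to liveness at no additional cost. Let $Y$ be the set of environment variables that some process reads, and call $p$ \emph{fully informed} if $Y\subseteq I_p$. A specification is \emph{centrally realizable} if a single process that reads $Y$ and writes $O_P$ can realize it. Fully informed processes can all simulate such a central solution, and Lemma~\ref{lem:completion} handles the others (see Appendix~\ref{app:kernel}).

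\begin{corollary}\label{cor:central}
The following are equivalent.
\begin{enumerate}[nosep]
\item Every cycle of $A$ contains a fully informed process.
\item Every centrally realizable $\omega$-regular specification for which all processes have dominant strategies is realizable in $A$.
\end{enumerate}
If they hold, then $\Real(A,P)$ is in 2EXPTIME.
\end{corollary}

Our algorithm also finds globally dominant profiles for unrealizable specifications. For this, add to $\varphi$ all words whose input occurs in no word of $\varphi$. The resulting $\omega$-regular specification has the same dominant strategies, and its winning profiles are the globally dominant profiles for $\varphi$.

\section{Synthesizing Compatible Dominant Strategies}

The strategies that our algorithm assigns to the kernel need not be dominant. The approach of~\cite{FP22}, in contrast, seeks a dominant strategy for every process. Let $\Dom(A)$ be the corresponding problem: given an LTL formula, is there a winning profile that consists of dominant strategies?

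\begin{definition}[Core]
The \emph{core} of $A$ is the set of processes that lie on a cycle or have a path to one.
\end{definition}

The core contains $K(A,P)$. If it is fork-free, we synthesize a winning profile for the core that never makes dominance unattainable for any process. Each process then switches to a fallback strategy as soon as it observes something that this profile cannot produce. If the core has a fork, the requirement of dominance itself becomes a source of hardness. By constraining words that never occur as computations, a specification can make every dominant strategy obey a prescribed protocol. This protocol carries the tiles of the two forked processes to cycles, where they are tested. The formal proof is given in Appendix~\ref{app:dom}.

\begin{theorem}[Compatible Dominant Strategies]\label{thm:core}
For every architecture $A$, the problem $\Dom(A)$ is decidable if, and only if, the core of $A$ is fork-free. In the decidable case, a finite-state solution can be computed whenever a solution exists. Undecidability holds both for arbitrary and for finite-state strategies.
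\end{theorem}

This determines how far strengthenings of dominance can go. A \emph{compositional refinement} assigns to every LTL formula and every process a set of dominant strategies such that every profile chosen from these sets is globally dominant. It is \emph{effective} if one can decide whether a set is empty and otherwise compute a finite-state member. It is \emph{complete} if all sets are nonempty whenever there is a winning profile of finite-state dominant strategies.

\begin{corollary}\label{cor:refinement}
An architecture has an effective and complete compositional refinement of dominance if, and only if, its core is fork-free.
\end{corollary}

In particular, the server architecture has no such refinement, although Corollary~\ref{cor:central} applies to it.

\section{Conclusion}

We have characterized the architectures in which dominant strategies make distributed synthesis decidable for all LTL specifications. For safety, dominance neutralizes every information fork. For liveness, the problem is decidable exactly when no fork lies within the kernel. In that case, a sound and complete algorithm synthesizes the kernel jointly and uses ordinary remorsefree dominance everywhere else, with no bound on delays and no condition on an automaton. If all processes are required to use dominant strategies, the larger core takes the place of the kernel. A fork in the core rules out every effective, compositional, and complete strengthening of dominance.

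\begin{thebibliography}{99}\small
\bibitem{AK20} S.~Almagor and O.~Kupferman. Good-enough synthesis. In \emph{CAV}, 2020.
\bibitem{BK10} D.~Berwanger and \L.~Kaiser. Information tracking in games on graphs. \emph{Journal of Logic, Language and Information}, 19(4), 2010.
\bibitem{BMB18} D.~Berwanger, A.~B.~Mathew, and M.~van den Bogaard. Hierarchical information and the synthesis of distributed strategies. \emph{Acta Informatica}, 55(8), 2018.
\bibitem{BBF26} B.~Bollig, P.~Bouyer-Decitre, M.~F\"ugger, D.~Ghosh, T.~Nowak, and N.~Sznajder. Distributed LTL synthesis under arbitrary message adversaries. arXiv:2611.04561, 2026.
\bibitem{CHOP13} K.~Chatterjee, T.~A.~Henzinger, J.~Otop, and A.~Pavlogiannis. Distributed synthesis for LTL fragments. In \emph{FMCAD}, 2013.
\bibitem{DF11} W.~Damm and B.~Finkbeiner. Does it pay to extend the perimeter of a world model? In \emph{FM}, 2011.
\bibitem{DF14} W.~Damm and B.~Finkbeiner. Automatic compositional synthesis of distributed systems. In \emph{FM}, 2014.
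\bibitem{FP20} B.~Finkbeiner and N.~Passing. Dependency-based compositional synthesis. In \emph{ATVA}, 2020. Full version: arXiv:2007.06941.
\bibitem{FP22} B.~Finkbeiner and N.~Passing. Synthesizing dominant strategies for liveness (full version). arXiv:2210.01660, 2022.
\bibitem{FS05} B.~Finkbeiner and S.~Schewe. Uniform distributed synthesis. In \emph{LICS}, 2005.
\bibitem{GPSS80} D.~Gabbay, A.~Pnueli, S.~Shelah, and J.~Stavi. On the temporal analysis of fairness. In \emph{POPL}, 1980.
\bibitem{GSZ09} P.~Gastin, N.~Sznajder, and M.~Zeitoun. Distributed synthesis for well-connected architectures. \emph{Formal Methods in System Design}, 34(3), 2009.
\bibitem{GTW02} E.~Gr\"adel, W.~Thomas, and T.~Wilke, editors. \emph{Automata, Logics, and Infinite Games}. LNCS 2500, Springer, 2002.
\bibitem{GK72} Yu.~Gurevich and I.~Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Mathematical Journal}, 13, 1972.
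\bibitem{Kamp68} H.~Kamp. \emph{Tense Logic and the Theory of Linear Order}. PhD thesis, UCLA, 1968.
\bibitem{KV00} O.~Kupferman and M.~Y.~Vardi. Synthesis with incomplete information. In \emph{Advances in Temporal Logic}, Kluwer, 2000.
\bibitem{KV01} O.~Kupferman and M.~Y.~Vardi. Synthesizing distributed systems. In \emph{LICS}, 2001.
\bibitem{MT01} P.~Madhusudan and P.~S.~Thiagarajan. Distributed controller synthesis for local specifications. In \emph{ICALP}, 2001.
\bibitem{PR90} A.~Pnueli and R.~Rosner. Distributed reactive systems are hard to synthesize. In \emph{FOCS}, 1990.
\end{thebibliography}

\appendix

\section{Reduction to the Kernel}\label{app:kernel}

\subsection{Acyclic Sets of Processes (Proofs of Lemma~\ref{lem:completion} and Corollary~\ref{cor:acyclic})}

\begin{proof}[Proof of Lemma~\ref{lem:completion}]
List $Z$ as $p_1,\dots,p_k$ such that $p_i\to p_j$ implies $i<j$. Let $w^0\models\varphi$ agree with $w$ outside $O_Z$. Obtain $w^i$ from $w^{i-1}$ by replacing the values of $O_{p_i}$ with those in $w$. Then $w^i$ agrees with $w$ on $I_{p_i}\cup O_{p_i}$, so it follows $s_{p_i}$. By dominance, $w^{i-1}\models\varphi$ implies $w^i\models\varphi$. Hence $w=w^k\models\varphi$.
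\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acyclic}]
If there is no cycle, apply Lemma~\ref{lem:completion} with $Z=P$. Otherwise, take a cycle $p_1,\dots,p_k$ and variables $m_i\in O_{p_i}\cap I_{p_{i+1}}$, with indices modulo $k$. Let $\varphi=\bigwedge_i\Diamond m_i$. It is dominant for $p_i$ to set $m_i$ exactly when it has previously read $m_{i-1}$, and every strategy of a process outside the cycle is dominant. The resulting profile never sets any $m_i$, although $\varphi$ is realizable.
\end{proof}

\subsection{Soundness and Completeness (Proof of Theorem~\ref{thm:reduction})}

We first show that a kernel process sees everything that enters the set of processes it has to simulate.

\begin{lemma}\label{lem:simulate}
Let $p\in K=K(A,D)$ and $B=\{q\in P\mid q\preceq p\}$. Every variable $v\notin O_B$ that is read by a member of $B$ belongs to $I_p\cap(X\cup O_K)$.
\end{lemma}
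\begin{proof}
Let $q\in B$ read $v$. Every route that contains $v$ belongs to $R(q)\subseteq R(p)$. If $v\in X$, then $v$ alone is a route, and so $v\in I_p$.

Otherwise, $v$ is written by some $q'\notin B$. Take a route in $R(q')\setminus R(p)$ and cut it after a variable that $q'$ reads. The resulting route $\pi$ is not in $R(p)$, so it does not contain $v$. Hence $\pi v$ is a route, and it belongs to $R(p)$. This implies $v\in I_p$. Therefore $q'\to p$ is an informative edge, and $q'\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $s$ be winning for $\varphi$ in $A$. For $p\in K$, let $B$ be as in Lemma~\ref{lem:simulate}. Let $t_p$ simulate the strategies $(s_q)_{q\in B}$ together, feeding them the simulated values of $O_B$ and the actual values of their other inputs, and output the simulated values of $O_p$. By the lemma, $t_p$ is a strategy in $A[K]$. On $\comp(s,x)$, the simulated and actual values coincide, by induction on time. Hence the projection of $\comp(s,x)$ to $X\cup O_K$ follows all $t_p$, and so it equals $\comp(t,x)$. Thus $t$ is winning for $\varphi[K]$.

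Conversely, let $t$ be winning for $\varphi[K]$ in $A[K]$. Every loop has a maximal member, so $P\setminus K$ is contained in $D$ and contains no cycle. Extend $t$ to a profile $s$ in which the kernel ignores $O_{P\setminus K}$ and all other processes use dominant strategies. For every $x$, the projection of $\comp(s,x)$ to $X\cup O_K$ is $\comp(t,x)\in\varphi[K]$. Lemma~\ref{lem:completion} with $Z=P\setminus K$ gives $\comp(s,x)\models\varphi$.
\end{proof}

\subsection{Centralized Realizability (Proof of Corollary~\ref{cor:central})}

\begin{proof}
Assume (1). Let every fully informed process simulate the same central solution and produce its own part of the outputs. The other processes form no cycle, so their dominant strategies complete this to a winning profile by Lemma~\ref{lem:completion}. This proves (2). Since every winning profile is also a central solution, $\Real(A,P)$ reduces to single-process LTL synthesis with incomplete information, which is in 2EXPTIME~\cite{KV00}.

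Now let $p_1,\dots,p_k$ be a cycle without a fully informed process, and choose $m_i\in O_{p_i}\cap I_{p_{i+1}}$. Let $b\in\{0,1\}$ be the parity of the number of variables in $Y$ that are true at step $0$. Let $\varphi$ require that each $m_i$ is true at least once, and only at steps congruent to $b$ modulo $2$, and that all other outputs are always false. It is dominant to keep those other outputs false and, for $p_i$, to repeat $m_{i-1}$ with a delay of two steps. A central solution sets all $m_i$ at step $2+b$.

Suppose that there is a winning profile. Let $t$ be the least step at which some $m_i$ is true in one of its computations. Before step $t$, all outputs are false in all computations. Flip the initial value of a variable in $Y\setminus I_{p_i}$ in that computation's input. Then $p_i$ still sets $m_i$ at step $t$, but $b$ has changed, a contradiction.
\end{proof}

\section{Forks in the Kernel}\label{app:real}

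The decidable case of Theorem~\ref{thm:main} follows from Theorems~\ref{thm:fs} and~\ref{thm:reduction}. For the other case, we first reduce a fork in the kernel to one of three patterns. We then describe a tiling test, which is reused in Appendix~\ref{app:dom}, and finally construct the specification.

\subsection{Three Patterns}

\begin{definition}[Supplier]\label{def:supplier}
A process $q_0$ is a \emph{supplier} if there are a path $q_0\to\dots\to q_m$ of distinct processes, with $m\geq1$, and a loop $C$ containing $q_m$, such that the sets $U_i=R(q_0)\cup\dots\cup R(q_i)$ satisfy
\begin{enumerate}[nosep,label=(\alph*)]
\item $U_i\not\subseteq R(q_i)$ for $1\leq i<m$, and
\item $U_m\not\subseteq R(c)$ for all $c\in C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:patterns}
If $K(A,D)$ is not fork-free, then there are incomparable processes $p_1,p_2$ such that
\begin{enumerate}[nosep,label=(\roman*)]
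\item both are suppliers, or
\item $p_1$ is a supplier and $p_2$ leads a loop, or
\item they lead disjoint loops with no edge between them in either direction.
\end{enumerate}
\end{lemma}
\begin{proof}
First, suppose that some loop $C$ has no leader. Then $C$ is a cycle, and its maximal members have at least two different sets of routes. These sets are incomparable. Let $S$ be any one of them. Choose a maximal member $q_0$ with $R(q_0)=S$ such that the next maximal member along $C$ has a different set of routes. List $C$ as $q_0,\dots,q_m$, and let $q_j$ be that next maximal member.

For $1\leq i<j$ we have $S\not\subseteq R(q_i)$, as otherwise $R(q_i)=S$ and $q_i$ would be maximal. For $i\geq j$, the set $U_i$ strictly contains $S$, so it is not contained in $R(c)$ for any $c\in C$. Thus $q_0$ is a supplier. Two different choices of $S$ yield (i).

Second, suppose that every loop has a leader. Then all maximal members of loops are leaders. If $q_0\in K(A,D)$ leads no loop, take a shortest path $q_0\to\dots\to q_m$ of informative edges to the leader $q_m$ of a loop $C$. We have $R(q_{i-1})\not\subseteq R(q_i)$ for $1\leq i\leq m$, and $R(c)\subseteq R(q_m)$ for $c\in C$. This gives (a) and (b). So every kernel process is a supplier or a leader.

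Take incomparable $p_1,p_2\in K(A,D)$. Up to symmetry, the only case left is that they lead loops $C_1$ and $C_2$ that violate (iii). Note that no member of $C_2$ is at least as informed as $p_1$. If the loops share a member, then $C_1\neq\{p_1\}$, so this member has a predecessor in $C_1$. Up to symmetry, we may therefore assume an edge $c\to d$ with $c\in C_1$ and $d\in C_2$.

Follow the simple path along $C_1$ from $p_1$ to $c$, and then move to $d$. Let $q_0$ be the last process on this walk with $p_1\preceq q_0$. Then $q_0\in C_1\setminus C_2$ and $R(q_0)=R(p_1)$. Let $q_0,\dots,q_m$ be the part of the walk from $q_0$ to the next member of $C_2$. These processes are distinct. None of $q_1,\dots,q_m$ and no member of $C_2$ is at least as informed as $q_0$. Hence $q_0$ is a supplier, and (ii) holds for $q_0$ and $p_2$.
\end{proof}

\subsection{Rounds and the Tiling Test}\label{app:rounds}

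A \emph{domino system} consists of a finite set $T$ of tiles and relations $T_h,T_v\subseteq T\times T$. A \emph{tiling} is a map $\tau:\mathbb N^2\to T$ with $(\tau(a),\tau(a+(1,0)))\in T_h$ and $(\tau(a),\tau(a+(0,1)))\in T_v$ for all $a$. It is \emph{periodic} if, for some $d\geq1$, the tile $\tau(i,j)$ depends only on $i$ and $j$ modulo $d$. We use the theorem of Gurevich and Koryakov~\cite{GK72}: no decidable set contains all domino systems that have a periodic tiling and none of those that have no tiling. By duplicating tiles, we assume $T=\{0,1\}^r$, and we write $\oplus$ for bitwise exclusive or.

Fix incomparable processes $p_1,p_2$ and routes $\pi_1\in R(p_1)\setminus R(p_2)$ and $\pi_2\in R(p_2)\setminus R(p_1)$.

\paragraph*{Rounds and Slots.}
We divide time into \emph{rounds} $0,1,\dots$ of equal length. All rounds contain the same sequence of \emph{slots}. A slot is an interval of steps, assigned to one variable, in which that variable carries a bit vector. Different slots do not overlap in time. A round consists of $M$ steps in which a fixed environment variable is true (the \emph{marker}), one empty step, the slots, and another empty step. Here $M$ exceeds the total length of the slots.

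The first slots of a round are the \emph{route slots}. For every route $\pi=v_0\dots v_k$, there is one on each of $v_0,\dots,v_k$, in this order. The content of the one on $v_0$ is the \emph{packet} of $\pi$ in this round. A packet consists of a \emph{signal} and of \emph{data}, namely two marks (one bit each), a key in $T$, and a probe bit. A process \emph{forwards} if it copies into each of its route slots the preceding slot of the same route. Observe that the route slots on variables in $I_p$ belong exactly to the routes in $R(p)$. Each reduction adds further slots after the route slots.

\paragraph*{Well-Formed Inputs.}
An input is \emph{well-formed} if it has this format, it is false outside the markers and its slots, all packets of a round have the same signal, and the sequence of signals is $\sig{go}^\omega$ or
\[
\sig{go}^n\ \sig{stop}\ \mu^\omega\qquad\text{with }\mu\in\{\sig{test},\sig{probe}_1,\sig{probe}_2\}.
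\]
In the second case, $n$ is the \emph{stop round} and $\mu$ is the \emph{mode}.

In a well-formed input, the marker variable is true for $M$ consecutive steps only at the beginning of a round. So well-formedness says that the input begins with a legal round and that the round beginning at each marker is followed by a legal next round. This is a first-order safety property. In the same way, first-order logic can express that the input is well-formed up to the end of a given round. Slots lie at fixed distances from markers and have finitely many possible contents. All specifications below are therefore first-order definable, and they translate effectively into LTL.

\paragraph*{The Test.}
Let $x$ be well-formed with stop round $n$. A route \emph{carries the cell} $(i,j)$ if, among the rounds before $n$, its first mark is set exactly in round $i$ and its second mark exactly in round $j$. Let $\kappa$ be the key of $\pi_1$ in round $n$. A pair of \emph{answers} $(z_1,z_2)\in T^2$ \emph{passes the test} if, whenever $\pi_1$ carries a cell $a$ and $\pi_2$ carries a cell $b$,
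\[
\begin{array}{ll}
z_1\oplus\kappa=z_2 & \text{if } b=a,\\
(z_1\oplus\kappa,z_2)\in T_h & \text{if } b=a+(1,0),\\
(z_1\oplus\kappa,z_2)\in T_v & \text{if } b=a+(0,1).
\end{array}
\]
If $\tau$ is a periodic tiling and all processes forward, then $p_1$ and $p_2$ can compute the passing answers $\tau(a)\oplus\kappa$ and $\tau(b)$ with finite memory, by counting rounds modulo the period. We call these the \emph{answers of $\tau$}. A process whose route carries no cell uses an arbitrary answer.

For $a,b\in G_n=\{0,\dots,n-1\}^2$ and $\kappa\in T$, let $x_n(a,\kappa,b)$ be the well-formed input with stop round $n$ and mode $\sig{test}$ in which $\pi_1$ carries $a$ and the key $\kappa$, route $\pi_2$ carries $b$, and all other data are zero. The key ensures that overhearing the first answer does not help in giving the second.

\begin{lemma}\label{lem:test}
Suppose that for every $n\geq1$ there are functions $f,g:G_n\times T\to T$ such that $\bigl(f(a,\kappa),\,g(b,f(a,\kappa))\bigr)$ passes the test on $x_n(a,\kappa,b)$ for all $a,\kappa,b$. Then there is a tiling.
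\end{lemma}
\begin{proof}
Fix $n$. The case $b=a$ gives $\kappa=f(a,\kappa)\oplus g(a,f(a,\kappa))$. So $f(a,\cdot)$ is injective, and hence bijective. Choose $\kappa_a$ with $f(a,\kappa_a)=0$. Then $\kappa_a=g(a,0)$. On $x_n(a,\kappa_a,b)$, the answers are thus $0$ and $\kappa_b$, and the test compares $\kappa_a$ with $\kappa_b$. Therefore $a\mapsto\kappa_a$ tiles $G_n$. Since $n$ is arbitrary, K\"onig's lemma yields a tiling of $\mathbb N^2$.
\end{proof}

\subsection{Undecidability (Proof of Theorem~\ref{thm:main})}

Take $p_1,p_2$ from Lemma~\ref{lem:patterns}. According to the pattern, we call $k\in\{1,2\}$ a \emph{supplier side} or a \emph{leader side}. For a supplier side, fix a path $p_k=q_0,\dots,q_m$, sets $U_i$, and a loop $C_k$ as in Definition~\ref{def:supplier}. We omit the index $k$ from the path and the sets. For a leader side, $C_k$ is the loop that $p_k$ leads.

We add the following slots, in this order.
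\begin{enumerate}[nosep]
\item For each supplier side $k$, side $1$ first, an \emph{answer slot} on an output of $p_k$.
\item For each supplier side and $i=0,\dots,m-1$, a \emph{relay slot} on a variable in $O_{q_i}\cap I_{q_{i+1}}$.
\item For each side $k$ and each $c\in C_k$, a \emph{claim slot} on an output of $c$. If $C_k$ is a cycle, this output is one that the successor of $c$ reads.
\end{enumerate}
Such a slot is \emph{silent} if it contains only zeros. It \emph{holds} a value if it contains $1$ followed by that value. A value in a claim slot is a \emph{claim}.

For an input with stop round $n$, let $\beta$ be the vector of probe bits in round $n+1$, indexed by routes, and let $\beta|U$ be its restriction to a set $U$ of routes. The specification $\varphi$ is true on inputs that are not well-formed. On well-formed inputs, it requires the following.

\begin{enumerate}[label=(S\arabic*)]
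\item Every route slot contains the packet of its route. Every added slot is silent or holds a value. Outputs are false outside their slots.
\item If there is no stop round, all added slots are silent. Otherwise, answer slots may hold values only in round $n$. Relay slots of side $k$ may hold values only in round $n+1$ and mode $\sig{probe}_k$. Claim slots of side $k$ may hold values only after round $n$, and only in mode $\sig{probe}_k$ for a supplier side, or in mode $\sig{test}$ for a leader side.
\item In mode $\sig{probe}_k$, for a supplier side $k$: the relay slot of $q_i$ is silent or holds $\beta|U_i$. The relay slot of $q_0$ is silent if its answer slot was silent in round $n$. Every member of $C_k$ eventually makes a claim, and all claims equal $\beta|U_m$.
\item In mode $\sig{test}$: for each leader side $k$, every member of $C_k$ eventually makes a claim, and all claims of this side have the same value in $T$. This value is the answer $z_k$. For a supplier side, $z_k\in T$ is the value of the answer slot in round $n$, and it is undefined if that slot is silent. If both answers are defined, they pass the test.
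\end{enumerate}
This is a Boolean combination of safety properties.

\begin{lemma}\label{lem:promise}
Every process in $D$ has a dominant strategy for $\varphi$.
\end{lemma}
\begin{proof}
Let $p\in D$. Every loop containing $p$ is a cycle, so $p$ has a predecessor other than itself on it. Let $s_p$ count steps modulo the length of a round, forward, keep its answer and relay slots silent, and output false outside its slots. In each claim slot, it repeats its predecessor's claim slot of the same side from the previous round. In round $0$, its claim slots are silent.

Let $w$ follow $s_p$, and let $w'\models\varphi$ differ from $w$ only on $O_p$. We may assume that the input is well-formed. Conditions (S1)--(S3) are conjunctions of requirements each of which concerns the input and the outputs of a single process. Those for processes other than $p$ hold in $w$ because they hold in $w'$. It follows that $p$ forwards the correct packets. Silence in answer and relay slots is always permitted. The claims of $p$ are those of its predecessor, one round later, so they satisfy (S2) and (S3) too.

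Consider (S4). If $p$ belongs to the loop of a leader side, it eventually claims the common value of the other members, and no other value. So the answers of leader sides exist and are the same in $w$ and $w'$. If $p=p_k$ for a supplier side $k$, then $z_k$ is undefined in $w$ and no test is required. Otherwise, the answer slots are the same in $w$ and $w'$ as well. In both cases $w\models\varphi$.
\end{proof}

\begin{lemma}\label{lem:periodic}
If there is a periodic tiling, then $\varphi$ has a finite-state winning profile.
\end{lemma}
\begin{proof}
All processes forward. Every owner of an added slot is reachable from $p_1$ or $p_2$, and hence from the environment, so it learns the signal of each round before that slot. On a supplier side, $p_k$ writes the answer of the tiling in round $n$. In round $n+1$ of mode $\sig{probe}_k$, each $q_i$ obtains $\beta|U_i$ from the routes it sees and, if $i\geq1$, from the preceding relay slot. It relays this value if $i<m$ and claims it if $i=m$. On a leader side, $p_k$ claims the answer of the tiling in round $n+1$ of mode $\sig{test}$. In both cases, the other members of $C_k$ repeat the claims of their predecessors. All remaining slots are silent, and outputs are false outside slots. This profile is finite-state and satisfies (S1)--(S4).
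\end{proof}

\begin{lemma}\label{lem:answer}
In a winning profile, the answer slot of a supplier side holds a value in the stop round of every well-formed input that has one.
\end{lemma}
\begin{proof}
Suppose that the answer slot of side $k$ is silent in the stop round $n$ of some input. For each vector $\beta$, keep this input through round $n$ and continue it in mode $\sig{probe}_k$, with probe bits $\beta$ in round $n+1$ and all other later data zero. Let $w^\beta$ be the resulting computation. All $w^\beta$ satisfy $\varphi$ and agree through round $n$.

By (S3), they contain claims. Consider the earliest relay or claim slot that holds a value in some $w^\beta$, and let $q$ be its owner. By (S2), it belongs to side $k$. By (S3), it is not the relay slot of $q_0$. Hence it holds $\beta|U$ for a set $U$ that does not depend on $\beta$, and $U\not\subseteq R(q)$ by Definition~\ref{def:supplier}. Obtain $\beta'$ by flipping the bit of a route in $U\setminus R(q)$.

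Until the end of this slot, $q$ reads the same values in $w^\beta$ and $w^{\beta'}$. Indeed, it sees no slot of the changed route, the answer slots agree, all earlier relay and claim slots are silent in both words, and slots do not overlap. So $q$ writes $\beta|U$ in $w^{\beta'}$ as well. Since $\beta|U\neq\beta'|U$, this violates (S3).
\end{proof}

\begin{lemma}\label{lem:tiling}
If $\varphi$ is realizable, then there is a tiling.
\end{lemma}
\begin{proof}
Fix a winning profile and $n\geq1$, and consider the inputs $x_n(a,\kappa,b)$. By Lemma~\ref{lem:answer} and (S4), both answers are defined and pass the test. By Lemma~\ref{lem:test}, it suffices to show that $z_1$ is determined by $(a,\kappa)$ and $z_2$ by $(b,z_1)$.

Let $Z_k=\{p_k\}$ for a supplier side and $Z_k=C_k$ for a leader side. All members of $Z_k$ are at most as informed as $p_k$. So no member of $Z_1$ sees a slot of $\pi_2$, and no member of $Z_2$ sees a slot of $\pi_1$. By induction on time, the outputs of a set of processes are determined by the variables that its members read from outside the set. In mode $\sig{test}$, the only added slots that can hold values are the answer slots in round $n$ and the later claim slots of leader sides.

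In patterns (i) and (ii), the answer slot of $p_1$ is the first of these. Hence $z_1$ is determined by $(a,\kappa)$. It is also the only one of these whose owner is outside $Z_2$. Hence everything that $Z_2$ reads from outside, and therefore $z_2$, is determined by $(b,z_1)$.

In pattern (iii), neither set reads an output of the other. Hence $z_1$ is determined by $(a,\kappa)$ and $z_2$ by $b$ alone.
\end{proof}

By Lemma~\ref{lem:promise}, $\varphi$ is an instance of $\Real(A,D)$. By Lemmas~\ref{lem:periodic} and~\ref{lem:tiling}, an algorithm for realizability, with arbitrary or with finite-state strategies, would separate the domino systems with a periodic tiling from those with no tiling. This contradicts~\cite{GK72} and proves Theorem~\ref{thm:main}.\qed

\section{Compatible Dominant Strategies}\label{app:dom}

\subsection{Fork-Free Cores (Proof of Theorem~\ref{thm:core}, Decidability)}

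\begin{proof}
Let the core $N$ be fork-free. It is closed under predecessors, so its members keep all their inputs in $A[N]$. The set $P\setminus N$ contains no cycle. We first check that every process has a dominant strategy, and reject otherwise.

For $p\in N$, let $L_p$ be the set of words $u$ over $I_p\cup O_p$ with the following property: for all $w,w'$ that differ only on $O_p$ and satisfy $w\cap(I_p\cup O_p)=u$, if $w'\models\varphi$ then $w\models\varphi$. This language is effectively $\omega$-regular. A strategy of $p$ is dominant exactly if all words over $I_p\cup O_p$ that follow it lie in $L_p$.

Take a deterministic parity automaton for $L_p$. It defines a game in which, at each step, $p$ chooses its outputs and an opponent then chooses the values of $I_p$. Let $W_p$ be the set of states from which $p$ wins. Call an output \emph{safe} in a state if every choice of the opponent then leads into $W_p$. Let $L'_p$ be the $\omega$-regular set of words in $L_p$ along whose run all outputs are safe. A dominant strategy produces only words in $L'_p$, since it continues to win after every history. Define
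\[
\psi=\{w\in\varphi[N]\mid w\cap(I_p\cup O_p)\in L'_p\text{ for all }p\in N\}.
\]
We claim that there is a winning profile of dominant strategies if, and only if, $\psi$ is realizable in $A[N]$. The latter is decidable by Theorem~\ref{thm:fs}.

The restriction to $N$ of a winning profile of dominant strategies realizes $\psi$. Conversely, if $\psi$ is realizable, compute a finite-state profile $t$ that realizes it. Call a finite word over $I_p$ \emph{expected} if it is a prefix of the projection of some computation of $t$. The expected words form a regular language. Let $s_p$ follow $t_p$ as long as its input history is expected, while tracking the parity automaton. When the history first becomes unexpected, the last output was chosen after an expected history and was therefore safe. So the automaton is in $W_p$, and $s_p$ switches to a positional winning strategy.

The strategy $s_p$ is finite-state. If it switches, it produces a word in $L_p$. If it never switches, then by K\"onig's lemma its entire input sequence occurs in a computation of $t$, and it again produces a word in $L_p$. Thus $s_p$ is dominant. When the $s_p$ run together, none of them ever switches, so they realize $\varphi[N]$. By Lemma~\ref{lem:completion}, adding finite-state dominant strategies for $P\setminus N$ yields a winning profile.
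\end{proof}

\subsection{Forks in the Core (Proof of Theorem~\ref{thm:core}, Undecidability)}

\begin{proof}
Let $p_1,p_2$ be incomparable members of the core. We use the rounds and the test of Appendix~\ref{app:rounds}. For each $k\in\{1,2\}$, choose a path $p_k=u_0\to\dots\to u_h$ of distinct processes with an edge $u_h\to u_\ell$ for some $\ell<h$. We call it \emph{lane $k$} and again omit the index $k$. For lane $1$ and then for lane $2$, add one slot for each of $u_0,\dots,u_h$, in this order. The slot of $u_i$ contains an element of $T$, the \emph{value} of $u_i$ on this lane in this round. It lies on an output of $u_i$ that is read by $u_{i+1}$, or by $u_\ell$ if $i=h$.

\smallskip\noindent\emph{The specification.}
A process $p$ \emph{complies} if it obeys the following rules in every round up to the end of which the input is well-formed.
\begin{enumerate}[nosep,label=(R\arabic*)]
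\item It forwards, and its outputs are false outside their slots.
\item If $p=u_i$ on a lane, with $i\geq1$, its value equals the value of $u_{i-1}$ in the same round.
\item If $p=u_0$ on lane $k$, its value is $0$ before the first round in which it reads $\sig{stop}$ in a slot of $\pi_k$. In that round its value is arbitrary, and afterwards it stays constant.
\end{enumerate}
There is one exception. After a round in which the values of $u_\ell$ and $u_h$ on a lane differ, $u_\ell$ is permanently \emph{released} from (R2) and (R3) on that lane. Every process can comply, whatever the others do.

A process \emph{jams} if all its outputs are eventually always true. The specification $\varphi$ is the conjunction of two conditions.
\begin{enumerate}[label=(D\arabic*)]
\item If the input is well-formed and has a stop round, then on each lane $k$ the values of $u_\ell,\dots,u_h$ are eventually all equal to a constant $z_k$, and $(z_1,z_2)$ passes the test.
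\item For every process $p$: if all other processes jam, then $p$ complies.
\end{enumerate}
Observe that (D2) holds as soon as one process complies and does not jam.

\smallskip\noindent\emph{From a periodic tiling to a solution.}
Let every process count steps modulo the length of a round and obey the rules in all rounds. In (R3), $p_k$ chooses the answer of the tiling, computed from what it has read. Once released, $u_\ell$ always repeats the value of $u_h$ from the previous round. These strategies are finite-state, comply, and never jam. So every word that follows one of them satisfies (D2). When they run together, no process is released, and all values on lane $k$ equal that of $p_k$. Hence the profile is winning.

To prove dominance, let $w$ follow the strategy of $p$, and let $w'\models\varphi$ differ from $w$ only on $O_p$. We may assume that the premise of (D1) holds. Let $z_1,z_2$ be the limits in $w'$. It suffices to show that, if $p$ is among $u_\ell,\dots,u_h$ on lane $k$, then its values in $w$ converge to $z_k$. The values of the other members of this cycle do so. If $p=u_i$ with $i>\ell$, then it copies $u_{i-1}$. If $p=u_\ell$ is never released, then its values equal those of $u_h$. If it is released, then it copies $u_h$ with a delay of one round. In each case $w\models\varphi$.

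\smallskip\noindent\emph{From a solution to a tiling.}
Let $s$ be a winning profile of dominant strategies. We first show that all processes comply in every computation $w$ on a well-formed input. Suppose that $p$ breaks a rule in round $j$. Keep the variables outside $O_p$ as in $w$ through round $j$. Afterwards, make all environment variables false and all outputs of the other processes true. Let $p$ follow $s_p$. The resulting word agrees with $w$ through round $j$, so it violates (D2). Had $p$ instead complied and not jammed, (D2) would hold. So would (D1), because the input is not well-formed. This contradicts the dominance of $s_p$.

Now consider the inputs $x_n(a,\kappa,b)$. Since all processes comply, all route slots contain their packets. By induction on rounds, no process is released, and all values on lane $k$ equal that of $p_k$. They are $0$ before round $n$ and $z_k$ from round $n$ on. When $p_1$ chooses $z_1$, all earlier lane slots contain $0$, and it has seen no slot of $\pi_2$. So $z_1$ is determined by $(a,\kappa)$. When $p_2$ chooses $z_2$, all earlier lane slots are determined by $z_1$, and it has seen no slot of $\pi_1$. So $z_2$ is determined by $(b,z_1)$. By (D1) and Lemma~\ref{lem:test}, there is a tiling.

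Thus an algorithm for $\Dom(A)$, with arbitrary or with finite-state strategies, would contradict~\cite{GK72}.
\end{proof}

\subsection{Refinements of Dominance (Proof of Corollary~\ref{cor:refinement})}

\begin{proof}
If the core is fork-free, run the algorithm of Theorem~\ref{thm:core}. Assign to each process the singleton containing its computed strategy, or the empty set if there is no solution. This refinement is compositional, effective, and complete.

Conversely, an effective and complete compositional refinement decides $\Dom(A)$ for finite-state strategies. If one of its sets is empty, there is no solution. Otherwise, compute a member of each set and model check the resulting profile. If it is winning, it is a solution. If it is not, then the specification is unrealizable, because the profile is globally dominant. By Theorem~\ref{thm:core}, the core is fork-free.
\end{proof}

\end{document}
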